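# A telescoping proof of the square-root bounds for submodular cover and knapsack with submodular costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyer and Bilmes determined, up to logarithmic factors, the approximability of submodular cover and submodular knapsack when the cost is also submodular. Their upper bounds rest on the ellipsoidal approximation of polymatroids and on an approximation scheme for concave minimization. We replace both by one rule: solve the problem with linear weights, raise the weights to the marginal costs of the solution, and repeat. The analysis is a single telescoping sum. It gives their tight bounds, including the dependence on curvature, with a factor $\log n$ removed. We also include a short proof of the lower bound.

## 1. The theorem and its previous proofs

Let $V=\{1,\dots,n\}$. Let $f,g:2^V\to\mathbb R_{\ge0}$ be monotone submodular functions that vanish on $\emptyset$ and are given by value oracles. Write $f(j\mid X)=f(X\cup\{j\})-f(X)$. For a vector $w$, write $w(X)=\sum_{j\in X}w(j)$.

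As in [1], assume $f(j)>0$ for all $j$. Define the curvature $\kappa$ of $f$, and a nondecreasing function $\Phi_\kappa$, by

$$
\kappa=1-\min_j\frac{f(j\mid V\setminus\{j\})}{f(j)},\qquad
\Phi_\kappa(x)=\frac{x}{1+(x-1)(1-\kappa)}=\frac1{\kappa/x+1-\kappa}.
$$

The two problems are as follows, where $0<c\le g(V)$, $b\ge 0$ and $0<\rho\le1$.

- **Cover (SCSC):** minimize $f(X)$ subject to $g(X)\ge c$. A *$(\sigma,\rho)$-solution* has $f(X)\le\sigma\,\mathrm{OPT}$ and $g(X)\ge\rho c$.
- **Knapsack (SCSK):** maximize $g(X)$ subject to $f(X)\le b$. A *$(\sigma,\rho)$-solution* has $f(X)\le\sigma b$ and $g(X)\ge\rho\,\mathrm{OPT}$.

As in [1], $H_g$ denotes the guarantee of a polynomial-time algorithm for the cover problem with nonnegative *linear* costs. For integer-valued $g$, Wolsey's greedy algorithm [2] gives $H_g=1+\frac12+\dots+\frac1d$, where $d=\max_j g(j)$.

### The result of Iyer and Bilmes

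Put $L=\sqrt n\log n$. The main result of [1] is that the following guarantees are achievable in polynomial time and are tight up to logarithmic factors. Numbers refer to the arXiv version.

| Problem | $\rho$ | $\sigma$ | In [1] |
|---|---|---|---|
| SCSC | $1$ | $O(H_g\Phi_\kappa(L))$, and $O(\sqrt{H_g}\,L)$ | 4.4, 4.5 |
| SCSC | $1-1/e$ | $O(\Phi_\kappa(L))$ | 4.4 |
| SCSK | $1-\varepsilon$ | $O(H_g\Phi_\kappa(L))$ | 4.10 |
| SCSK | $(1-\varepsilon)(1-1/e)$ | $O(\Phi_\kappa(L))$ | 4.10 |
| SCSK | $1-1/e$ | $O(L)$ | 4.11 |

Lemma 4.10 of [1] prints $1+\varepsilon$, but the reduction it invokes gives $1-\varepsilon$. The lower bound, Theorem 4.12, says that for $\kappa,\varepsilon>0$ no polynomial-time algorithm for either problem achieves $\sigma/\rho<\Phi_\kappa(n^{1/2-\varepsilon})$.

### What we prove

For $\beta\ge1$ put

$$
A(\beta)=\min\Big\{\sqrt{2\beta n},\ \frac{\beta}{1-\kappa}\Big\},
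$$

where the second term is $\infty$ if $\kappa=1$.

**Theorem 1.** Let $\delta,\varepsilon\in(0,1)$. Deterministic algorithms running in time polynomial in $n$ and $1/\varepsilon$ find:

(a) for SCSC, an $(A(H_g),\,1)$-solution and an $(A(1+\ln\frac1\delta),\,1-\delta)$-solution;

(b) for SCSK, solutions with the same two guarantees, with $\rho$ multiplied by $1-\varepsilon$.

Since $A(\beta)\,(\kappa/\sqrt n+1-\kappa)\le\sqrt{2\beta}+\beta\le3\beta$, we have

$$
A(\beta)\le 3\beta\,\Phi_\kappa(\sqrt n).
$$

So Theorem 1 gives every row of the table, with $\sqrt n$ in place of $L$. For the rows that involve $1-1/e$, take $\delta=\varepsilon=1/10$ in the theorem. The lower bound is Theorem 3 in Section 4.

### Previous proofs and what is new

The previous routes first approximate $f$ on all subsets, and then optimize the approximation.

- The proof in [1] uses the $O(\sqrt n\log n)$ ellipsoidal approximation of Goemans, Harvey, Iwata and Mirrokni [3]. It combines this with the curvature decomposition of [4] and with Nikolova's scheme [5] for minimizing $\sqrt{w_1(X)}+w_2(X)$.
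- Cohavi and Dobzinski [6] give a non-geometric $O(\sqrt n\log n)$ approximation of $f$. It uses a reduction to bounded value ratios, dyadic bucketing, and repeated submodular maximization. The result is a maximum of many linear functions, so it cannot be passed directly to a linear-cost algorithm.
- The shortest route I know comes from Duan [7, Lemma 7]. Let $y$ maximize $\sum_j\log y(j)$ over the polymatroid of $f$. Then $\big(\sum_{j\in X}f(j)y(j)\big)^{1/2}$ approximates $f(X)$ within $\sqrt n$. Duan states this for cut functions, but the inequality holds for all polymatroids. It would also remove the $\log n$ from the table, with $\sqrt{\beta n}$ in place of our $\sqrt{2\beta n}$. To obtain an algorithm, one must still solve, at least approximately, a concave program with exponentially many constraints.

The contribution here is the algorithm and proof of Section 2, which to my knowledge are new. They use no approximation of $f$ on all subsets, no convex optimization, and no submodular function minimization. Nothing is imported beyond the linear-cost algorithm that defines $H_g$. Sections 3 and 4 are standard arguments, written out so that the proof is complete.

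## 2. From linear costs to submodular costs

Let $\mathcal F\subseteq\mathcal G$ be nonempty families of subsets of $V$. Think of them as the feasible sets and the nearly feasible sets. For $\beta\ge 1$, a *$\beta$-solver* takes $w\in\mathbb R_{\ge0}^V$ and returns $X\in\mathcal G$ such that $w(X)\le\beta\,w(S)$ for every $S\in\mathcal F$.

**Theorem 2.** With $(n+1)\lceil\sqrt{2n}\rceil$ calls to a $\beta$-solver and $O(n)$ evaluations of $f$ per call, one can find $X\in\mathcal G$ such that $f(X)\le A(\beta)f(S)$ for every $S\in\mathcal F$.

For $X\subseteq V$, let $y^X\ge0$ be Edmonds' vector of marginal costs [8]:

$$
y^X(j)=f\big(j\mid X\cap\{1,\dots,j-1\}\big)\ \text{ for } j\in X,\qquad y^X(j)=0\ \text{ for } j\notin X.
$$

It satisfies

$$
y^X(X)=f(X),\qquad y^X(S)\le f(S)\ \text{ for all } S\subseteq V. \tag{1}
$$

The equality is a telescoping sum. For the inequality, submodularity gives $y^X(j)\le y^{X\cap S}(j)$ for $j\in X\cap S$, so $y^X(S)\le f(X\cap S)\le f(S)$.

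> **Algorithm.** For each $B\in\{0,f(1),\dots,f(n)\}$:
>
> 1. Set $w_0(j)=0$ if $f(j)\le B$, and $w_0(j)=f(j)$ otherwise.
> 2. For $t=0,1,\dots,\lceil\sqrt{2n}\rceil-1$, let $X_t$ be the solver's answer for $w_t$, and set $w_{t+1}=\max(w_t,y^{X_t})$ coordinatewise.
>
> Among all the answers obtained, return one that minimizes $f$.

The idea is that an expensive answer forces a large increase in the weights, and the weights have little room to increase.

**Proof of Theorem 2.** Fix $S\in\mathcal F$ and consider the run with $B=\max_{j\in S}f(j)$, or $B=0$ if $S$ is empty. Then $B\le f(S)$ and $w_0(S)=0$.

By (1), each round adds at most $f(S)$ to the weight of $S$. Hence

$$
w_t(X_t)\le\beta\,w_t(S)\le\beta t\,f(S).
$$

Since $w_{t+1}\ge y^{X_t}$ and $w_{t+1}\ge w_t$, it follows that

$$
f(X_t)\le w_{t+1}(X_t)\le\beta t\,f(S)+w_{t+1}(V)-w_t(V). \tag{2}
$$

By (1) again, the weight of $j$ never exceeds $f(j)$. So each weight either stays fixed or rises from $0$ to at most $B$. The total increase over the whole run is therefore at most $nB\le nf(S)$.

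Average (2) over the first $T=\lceil\sqrt{2n/\beta}\rceil$ rounds. The increases telescope, giving

$$
\min_{t<T}f(X_t)\le\Big(\frac{\beta(T-1)}2+\frac nT\Big)f(S)\le\sqrt{2\beta n}\;f(S).
$$

For the curvature bound, suppose $\kappa<1$ and consider the run with $B=0$, where $w_0(j)=f(j)$ for all $j$. Every marginal cost of $j$ lies between $(1-\kappa)f(j)$ and $f(j)$. Therefore

$$
f(X_0)\le w_0(X_0)\le\beta\,w_0(S)\le\frac{\beta}{1-\kappa}\,f(S).\qquad\blacksquare
$$

*Related ideas.* The last display is the known bound for singleton weights [4]. In robust optimization, the coordinatewise maximum of $t$ cost vectors is a standard surrogate that loses a factor $t$ (see [9]). The limit on the total increase plays the role of the count of disjoint bundles in [6].

## 3. Proof of Theorem 1

**Exact cover.** Apply Theorem 2 with $\mathcal F=\mathcal G=\{X:g(X)\ge c\}$ and $\beta=H_g$.

**Approximate cover.** Keep $\mathcal F$ and let $\mathcal G=\{X:g(X)\ge(1-\delta)c\}$. By Theorem 2, it suffices to show that the usual greedy algorithm [2], stopped early, is a $(1+\ln\frac1\delta)$-solver.

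Let $h=\min(g,c)$, which is monotone and submodular. Start with $Z_0=\emptyset$. At step $i$, among the elements with $h(j\mid Z_{i-1})>0$, add one that minimizes $w(j)/h(j\mid Z_{i-1})$. Call the new set $Z_i$ and the minimum ratio $p_i$. Put $r_i=c-h(Z_i)$, and stop at the first index $\ell$ with $r_\ell\le\delta c$.

For $S\in\mathcal F$, submodularity gives $r_{i-1}\le\sum_{j\in S}h(j\mid Z_{i-1})$. So step $i$ is possible, and $p_ir_{i-1}\le w(S)$. The weight added in step $i$ is thus

$$
p_i(r_{i-1}-r_i)\le\Big(1-\frac{r_i}{r_{i-1}}\Big)w(S).
$$

This is at most $w(S)$ for $i=\ell$, and at most $w(S)\ln(r_{i-1}/r_i)$ for $i<\ell$. Since $r_0=c$ and $r_{\ell-1}>\delta c$, summing gives $w(Z_\ell)\le(1+\ln\frac1\delta)\,w(S)$. This proves (a).

**Knapsack.** We search over $c$, as in [1, Section 3]. Take either algorithm from (a), with guarantee $(\sigma,\rho)$. Let $S$ be optimal for SCSK and let $m=\max\{g(j):f(j)\le b\}$. If no element qualifies or $m=0$, then $\emptyset$ is optimal. Otherwise $m\le g(S)\le nm$.

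Run the cover algorithm for each value

$$
c=m(1-\varepsilon)^{-i}\le\min\{nm,\,g(V)\},\qquad i=0,1,2,\dots
$$

There are $O(1+\varepsilon^{-1}\log n)$ such values. Among the outputs with $f(X)\le\sigma b$, return one that maximizes $g$.

One of the values satisfies $(1-\varepsilon)g(S)\le c\le g(S)$. For this value, $S$ is a feasible cover of cost at most $b$. The corresponding output therefore has $f(X)\le\sigma b$ and $g(X)\ge\rho(1-\varepsilon)g(S)$. This proves (b). $\blacksquare$

## 4. The lower bound

We use the hidden-set instances of [3] and of Svitkina and Fleischer [10], mixed with a linear function as in [1, 4]. A union bound suffices in place of Chernoff bounds, and one argument covers both problems.

**Theorem 3.** Let $0<\kappa\le1$, and let $1\le k<a$ be integers with $16a^2\le kn$. Suppose $\sigma/\rho<\Phi_\kappa(a/k)$. Consider any randomized algorithm for SCSC or SCSK that makes at most $q$ queries to $f$. There is an instance, with $g(X)=|X|$ and with $f$ of curvature exactly $\kappa$, on which it finds a $(\sigma,\rho)$-solution with probability at most $(q+1)2^{-k}$.

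For polynomially bounded $q$ and large $n$, take $k=\lceil\log_2(n(q+1))\rceil$ and $a=\lfloor\sqrt{kn}/4\rfloor$. The success probability is then at most $1/n$, and $a/k=\Omega(\sqrt{n/\log n})$ exceeds $n^{1/2-\varepsilon}$. This gives the lower bound of [1].

**Proof.** Let $R$ be a uniformly random $a$-element subset of $V$, and define

$$
\begin{aligned}
f_0(X)&=\kappa\min\{a,|X|\}+(1-\kappa)|X|,\\
f_R(X)&=\kappa\min\big\{a,\ |X\setminus R|+\min\{k,|X\cap R|\}\big\}+(1-\kappa)|X|.
\end{aligned}
$$

Sums and truncations preserve monotone submodularity, so both functions are monotone and submodular. Since $n>16a$, both have $f(j)=1$ and $f(j\mid V\setminus\{j\})=1-\kappa$. So both have curvature $\kappa$.

Fix a set $X$. If $|X|\ge2a$, then $|X\setminus R|\ge a$ and $f_R(X)=f_0(X)$. If $|X|<2a$, the two values can differ only when $R$ contains some $k$ elements of $X$. In either case,

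$$
\Pr[f_R(X)\ne f_0(X)]\le\binom{2a}{k}\Big(\frac an\Big)^k\le\Big(\frac{2ea^2}{kn}\Big)^k\le2^{-k}. \tag{3}
$$

Set $c=a$ and $b=\kappa k+(1-\kappa)a$. Neither depends on $R$. Since $g(R)=c$ and $f_R(R)=b$, a $(\sigma,\rho)$-solution $X$ to either problem with cost $f_R$ has $|X|\ge\rho a$ and $f_R(X)\le\sigma b$. As $a/b=\Phi_\kappa(a/k)>\sigma/\rho$, every such solution satisfies

$$
f_R(X)\le\sigma b<\rho a\le\min\{a,|X|\}\le f_0(X). \tag{4}
$$

Now fix the algorithm's random bits and run it on $f_0$. Its queries and its output are at most $q+1$ sets, none of which depends on $R$. By (3), with probability at least $1-(q+1)2^{-k}$, the function $f_R$ agrees with $f_0$ on all of them. In that case the run on $f_R$ is identical, and by (4) its output is not a $(\sigma,\rho)$-solution.

Averaging over the random bits shows that, for some fixed $R$, the success probability is at most $(q+1)2^{-k}$. $\blacksquare$

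## References

1. R. Iyer and J. Bilmes. Submodular optimization with submodular cover and submodular knapsack constraints. *NIPS*, 2013. arXiv:1311.2106.
2. L. A. Wolsey. An analysis of the greedy algorithm for the submodular set covering problem. *Combinatorica* 2(4):385–393, 1982.
3. M. Goemans, N. Harvey, S. Iwata and V. Mirrokni. Approximating submodular functions everywhere. *SODA*, 535–544, 2009.
4. R. Iyer, S. Jegelka and J. Bilmes. Curvature and optimal algorithms for learning and minimizing submodular functions. *NIPS*, 2013. arXiv:1311.2110.
5. E. Nikolova. Approximation algorithms for offline risk-averse combinatorial optimization. Manuscript, 2010.
6. K. Cohavi and S. Dobzinski. Faster and simpler sketches of valuation functions. arXiv:1407.7269.
7. Q. Duan. Three-terminal reachability-preserving minimum node cut: planar hardness and a general-graph $O(\sqrt n)$-approximation. arXiv:2606.14906, 2026.
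8. J. Edmonds. Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*, 69–87, 1970.
9. M. Goerigk. Constructing representative scenarios to approximate robust combinatorial optimization problems. arXiv:1802.09792.
10. Z. Svitkina and L. Fleischer. Submodular approximation: sampling-based algorithms and lower bounds. *FOCS*, 697–706, 2008. arXiv:0805.1071.
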